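\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}[lem]{Example}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Virtual free quotients of group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Let $N$ be a finitely generated normal subgroup of $G$. We show that if $G/N$
contains no non-abelian free group then $G$ is large if and only if $N$ is. In
particular $N\rtimes\z$ is large whenever $N$ is finitely generated and large.
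The condition on $G/N$ cannot be omitted, although no condition is needed for
the weaker property of having every finite group as a virtual quotient. We also
determine which mapping tori of endomorphisms of finitely generated groups are
large. They include all ascending HNN extensions of non-abelian finitely
generated residually free groups. On the other hand, we give a large linear
group with an ascending HNN extension that does not even have every finite
group as a virtual quotient.
\end{abstract}

\section{Introduction}

A group $Q$ is a virtual quotient of a group $G$ if some finite index subgroup
of $G$ maps onto $Q$. There are two standard ways of saying that $G$ is rich in
virtual quotients. We can ask that every finite group occurs, or we can ask
that the free group $F_2$ occurs, in which case $G$ is called large. The second
property implies the first and is much stronger. For instance it forces
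infinite virtual first Betti number, whereas the first is compatible with
property (T). Button proved in \cite{bu} that a semidirect product
$N\rtimes H$, with $N$ finitely generated, has every finite group as a virtual
quotient exactly when $N$ or $H$ does. He left open whether ascending HNN
extensions of non-abelian free groups have this property.

Here we ask when there is a theorem of this kind for largeness. The group
$N\rtimes\z$ is now known to be large when $N$ is a non-abelian free group of
finite rank or a hyperbolic surface group \cite{ag,afw,bdef,hwg}, and also when
$N$ is non-elementary hyperbolic and $N\rtimes\z$ is hyperbolic \cite{dkm}. Our
main result, Theorem \ref{main}, makes no geometric assumption on $N$ and does
not require the extension to split: \emph{if $N$ is a finitely generated normal
subgroup of $G$ and $G/N$ does not contain $F_2$, then $G$ is large if and only
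if $N$ is large.}

In Section 2 we remove the splitting hypothesis from Button's theorem, which
takes only a few lines, and we show that the unrestricted analogue for
largeness is false. Section 3 concerns the mapping torus $N*_\theta$ of an
endomorphism $\theta$ of $N$. We use the residual finiteness theorem of Borisov
and Sapir \cite{bs} to kill finite index subgroups of the vertex groups in a
splitting of $N$, in such a way that $\theta$ descends to the quotient and the
images of its powers still contain $F_2$.

In Section 4 this is used to prove that every ascending HNN extension of a
non-abelian free group of finite rank is large, which answers Button's
question. Two recent preprints are close to this statement. Nyberg-Brodda
\cite{nb} shows that these groups have non-elementary hyperbolic virtual
quotients, and OpenAI \cite{oa} shows that the hyperbolic ones are virtually
special. The quotients found in \cite{nb} are free or are again ascending HNN
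extensions of free groups, so largeness can also be obtained by putting the two
preprints together. For a free base we therefore claim only a different proof,
which rests on published results alone.

In Section 5 we pass from free groups to limit groups and then to all finitely
generated groups. The outcome is Theorem \ref{crit}: \emph{for any endomorphism
$\theta$ of a finitely generated group $N$, the group $N*_\theta$ is large if
and only if $N$ has a finite index subgroup $M$ such that, for each $k$, some
homomorphism $M\to F_2$ has non-abelian image on $M\cap\theta^k(N)$.} For an
automorphism this just says that $N$ is large. In Section 6 we deduce the main
theorem. In the last section we show that the reference to $\theta$ in the
criterion cannot be dropped, and that Button's theorem does not extend to
ascending HNN extensions, even when the base is a subgroup of $SL(3,\C)$.

\section{Virtual finite images of extensions}

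We write $M\le_f N$ if $M$ has finite index in $N$. A finitely generated group
has only finitely many subgroups of each index, so each of its finite index
subgroups contains a fully invariant one. The first half of the next proof is
the familiar argument behind the exactness results for profinite completions in
\cite{an}, and the converse in (i) is proved as in \cite{bu} Theorem 3.4.

\begin{prop}\label{ext}
Let $N$ be a finitely generated normal subgroup of $G$.\\
(i) $G$ has every finite group as a virtual quotient if and only if $N$ or
$G/N$ does.\\
(ii) If $G$ is large then $N$ or $G/N$ is large.
\end{prop}
\begin{proof}
(i) Subgroups of finite virtual quotients are virtual quotients, so the
property is equivalent to having infinitely many alternating groups $A_n$ as
virtual quotients. It clearly passes from $G/N$ to $G$. Suppose that
$K\unlhd M\le_f N$ with $M/K\cong A_n$ and $n\ge5$. Both $M$ and $K$ have
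finitely many conjugates in $G$, so the subgroup normalising both has finite
index. Its image in the finite group $\Aut(M/K)$ contains
$\Inn(M/K)\cong A_n$, so $A_n$ is a virtual quotient of $G$. Conversely, if
$L\le_f G$ maps onto $A_n$ with $n\ge 5$ then the image of $L\cap N$ is $A_n$
or is trivial. Hence $A_n$ is a virtual quotient of $N$ or of $G/N$, and one of
these happens for infinitely many $n$.

(ii) If $L\le_f G$ maps onto $F_2$ then the image of $L\cap N$ is a finitely
generated normal subgroup of $F_2$. Either it has finite index and $N$ is
large, or it is trivial and $G/N$ is large.
\end{proof}

The converse of (ii) fails, even for split extensions of free groups.

\begin{ex}\label{aut}
The group $G=F_5\rtimes\Aut(F_5)$ is not large.
\end{ex}
To see this, let $N=F_5$ and let $Z$ be its centraliser in $G$. Both $G/N$ and
$G/Z$ are isomorphic to $\Aut(F_5)$, which has property (T) by \cite{kno} and
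so is not large. If $L\le_f G$ mapped onto $F_2$ then the images of $L\cap N$
and $L\cap Z$ would be commuting normal subgroups of $F_2$. One of them would
be trivial, making $G/N$ or $G/Z$ large.

\section{Finite images of mapping tori}

From now on linear means linear over $\C$, and a surface group is the
fundamental group of a closed surface of negative Euler characteristic. We
write $\iota_y$ for the map $x\mapsto yxy^{-1}$.

The mapping torus of an endomorphism $\theta$ of $N$ is
\[N*_\theta=\langle N,t\mid txt^{-1}=\theta(x)\mbox{ for }x\in N\rangle
=\widetilde N\rtimes\langle t\rangle,\]
where $\widetilde N$ is the direct limit of $N\to N\to\cdots$ under $\theta$.
When $\theta$ is injective this is an ascending HNN extension. In general we
call $N/\bigcup_k\ker\theta^k$ the {\bf stable quotient} of $N$. The map that
$\theta$ induces on it is injective and has the same mapping torus. Induced
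maps will usually be denoted by $\theta$ as well. The following lemma is used
throughout, often without mention.

\begin{lem}\label{moves}
(i) If $\eta=\iota_y\theta^m$ with $y\in N$ and $m\ge1$ then $N*_\eta$ is a
subgroup of index $m$ in $N*_\theta$.\\
(ii) If $K\unlhd N$ and $\theta(K)\le K$ then $N*_\theta$ maps onto
$(N/K)*_\theta$.\\
(iii) If $M\le N$ and $\theta(M)\le M$ then $M*_\theta\le N*_\theta$. The index
is finite if $M\le_f N$, and is 1 if $\theta(N)\le M$.
\end{lem}
\begin{proof}
The subgroup in (i) is $\widetilde N\rtimes\langle yt^m\rangle$, and (ii) is
clear. For (iii), direct limits preserve injections, and the coset space
$\widetilde N/\widetilde M$ is the direct limit of copies of $N/M$.
\end{proof}

\begin{lem}\label{noeth}
Let $N$ be finitely generated.\\
(i) The intersection $R_d(N)$ of the kernels of all homomorphisms
$N\to GL(d,\C)$ is fully invariant, and $N/R_d(N)$ is linear.\\
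(ii) If $N$ is linear then its stable quotient is isomorphic to $\theta^k(N)$
for all large $k$.
\end{lem}
\begin{proof}
(i) Full invariance is clear. Each of the finitely many irreducible components
$X$ of the affine algebraic set $\Hom(N,GL(d,\C))$ gives a representation of
$N$ over the function field of $X$, whose kernel is the intersection of the
kernels of the points of $X$. The matrix entries lie in a finitely generated
field, which embeds in $\C$. Take the direct sum of these representations.

(ii) Say $N\le GL(d,\C)$. The sets of $d$-dimensional representations killing
$\ker\theta^k$ are Zariski closed and descending, so they stabilise. The $k$th
set contains $\theta^k$ itself, so the kernels stabilise too.
\end{proof}

Call $M$ {\bf admissible} if it is a finite index normal subgroup of $N$ with
$\theta^{-1}(M)=M$, so that $\theta$ induces an automorphism of $N/M$. Finite
intersections of admissible subgroups are admissible. Given any homomorphism
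from $N*_\theta$ to a finite group, the elements of $N$ that it kills form an
admissible subgroup. Borisov and Sapir \cite{bs} proved that \emph{the mapping
torus of an injective endomorphism of a finitely generated linear group is
residually finite}. In that situation the admissible subgroups therefore
intersect trivially.

We need to separate subgroups as well as elements, and for this we borrow the
doubling trick of \cite{ln}. A virtual retract of $N$ is a retract of a finite
index subgroup of $N$.

\begin{lem}\label{sep}
Let $\theta$ be an endomorphism of a finitely generated linear group $N$, and
let $A_1,\ldots,A_s$ be virtual retracts of $N$ such that each $\theta(A_i)$ is
conjugate into some $A_j$. If no $\theta^k(N)$ is conjugate into any $A_i$ then
there is an admissible $M$ with $A_iM\ne N$ for all $i$.
\end{lem}
\begin{proof}
First suppose that there is just one subgroup $A$ and that $\theta(A)\le A$.
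The subgroups $\theta^{-k}(A)$ are proper and ascending. As $N$ is finitely
generated, there is $x\in N$ with $\theta^k(x)\notin A$ for all $k\ge0$.

Let $r:N_1\to A$ be a retraction with $N_1\le_f N$, and regard $N$ as a matrix
group. Then $N_1$ acts linearly on matrices by $y\cdot X=yXr(y)^{-1}$, and the
stabiliser of the identity matrix is $A$. Inducing to $N$, we get a finite
dimensional representation $\rho$ and a vector $w$ whose stabiliser is exactly
$A$. The two representations
\[\rho_1(y)=\begin{pmatrix}\rho(y)&0\\0&1\end{pmatrix},\qquad
\rho_2(y)=\begin{pmatrix}\rho(y)&\rho(y)w-w\\0&1\end{pmatrix},\]
of dimension $d$ say, agree at $y$ if and only if $y\in A$.

Form the double $W=N*_AN$, with inclusions $i_1,i_2:N\to W$, and let $\Theta$
be the endomorphism of $W$ with $\Theta i_j=i_j\theta$. Put
$z=i_1(x)^{-1}i_2(x)$. The representation of $W$ given by $\rho_1$ and $\rho_2$
kills no $\Theta^k(z)$. Thus $z$ survives in the stable quotient of $W/R_d(W)$,
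which is finitely generated and linear by Lemma \ref{noeth}. By \cite{bs} there
is a homomorphism $q$ from $W*_\Theta$ to a finite group with $q(z)\ne1$. Now
$M=\ker(qi_1)\cap\ker(qi_2)$ is admissible, and $qi_1$ and $qi_2$ agree on $AM$
but not at $x$.

In general, choose $\sigma(i)$ with $\theta(A_i)$ conjugate into
$A_{\sigma(i)}$. If $\sigma^m(i)=i$ for some $m\ge1$ then some
$\iota_y\theta^m$ maps $A_i$ into itself. The first case gives a finite index
normal subgroup $M'$ with $\theta^{-m}(M')=M'$ and $A_iM'\ne N$, and then
$\bigcap_{j=0}^{m-1}\theta^{-j}(M')$ is admissible. Let $M$ be the intersection
of these subgroups over all periodic $i$. As $\theta$ induces an automorphism
of $N/M$, an equality $A_iM=N$ would imply $A_{\sigma^k(i)}M=N$ for all $k$.
This is impossible because some $\sigma^k(i)$ is periodic.
\end{proof}

Suppose that $N$ is the fundamental group of a finite graph of groups with
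abelian edge groups, whose vertices are divided into ordinary vertices and
surface vertices. We say that this splitting is {\bf adapted} to $\theta$ if
the following hold.
\begin{enumerate}
\item[(a)] The group at a surface vertex is that of a compact surface of
negative Euler characteristic. There is one incident edge for each boundary
component, carrying the group of that component, and the other end of this edge
is ordinary.
\item[(b)] Each ordinary vertex group is a virtual retract of $N$, and is
mapped by $\theta$ into a conjugate of an ordinary vertex group.
\item[(c)] No $\theta^k(N)$ is conjugate into an ordinary vertex group.
\end{enumerate}
For admissible $M$, let $M^\circ$ be the normal closure in $N$ of the
intersections of $M$ with the ordinary vertex groups. Then
$\theta(M^\circ)\le M^\circ$ by (b).

\begin{prop}\label{fill}
Let $N$ be a finitely generated linear group containing $F_2$, with a splitting
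adapted to an injective endomorphism $\theta$. Then there is an admissible
$M_0$ such that the following hold for every admissible $M\le M_0$.\\
(i) $M/M^\circ$ is a free product of a free group and surface groups, and is
free if there are no surface vertices.\\
(ii) The stable quotients of $N/M^\circ$ and of $M/M^\circ$ contain $F_2$.
\end{prop}
\begin{proof}
By Lemma \ref{sep} and \cite{bs} we can choose $M_0$ such that no ordinary
vertex group maps onto $N/M_0$, the third derived subgroup of $N/M_0$ is
non-trivial, and each boundary curve at a surface vertex has order at least 4
in $N/M_0$. These conditions pass to $M$.

The group $\overline N=N/M^\circ$ splits over the same graph. The edge groups
and ordinary vertex groups are replaced by their images in $N/M$. Each surface
$\Sigma$ is replaced by the closed orbifold in which a boundary curve of order
$n$ in $N/M$ is capped off by a disc with a cone point of order $n$. If
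$\Sigma$ has $b$ boundary components then $\chi(\Sigma)\le\min(-1,2-b)$, so the
orbifold has Euler characteristic at most $\chi(\Sigma)+b/4<0$ and is
hyperbolic. The map $\overline N\to N/M$ is injective on the edge groups, which
include the cone groups, and on the ordinary vertex groups. Its kernel
$M/M^\circ$ therefore acts on the Bass--Serre tree with trivial edge
stabilisers, and with vertex stabilisers that are trivial or surface groups.
This proves (i), and shows that $\overline N$ is linear.

By Lemma \ref{noeth} the stable quotient of $\overline N$ is
$P=\theta^k(\overline N)$ for large $k$, and that of $M/M^\circ$ is a finite
index subgroup of $P$. As $M$ is admissible, $P$ maps onto $N/M$. Hence $P$ is
not conjugate into an ordinary vertex group, and is not soluble of derived
length at most 3. Suppose that $P$ does not contain $F_2$. Then it fixes a
vertex, fixes an end, or preserves a line in the tree. In the first case $P$ is
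an elementary discrete group of isometries of the hyperbolic plane, so it has a
cyclic or dihedral subgroup of index at most 2. In the other two cases $P$ has
an abelian normal subgroup with cyclic or dihedral quotient, because the edge
groups are abelian. Each time the derived length is at most 3, a contradiction.
\end{proof}

\section{Ascending HNN extensions of free groups}

We use three known results. In them $F$ is a non-abelian free group of finite
rank and $\theta$ is an injective endomorphism of $F$.
\begin{enumerate}
\item[(A)] \emph{If $S$ is $F$ or a surface group then every $S\rtimes\z$ is
large.} For $F$ this is \cite{bdef} Corollary 4.6 when the group contains
$\z\times\z$. Otherwise the group is hyperbolic \cite{br} and cocompactly
cubulated \cite{hwg}, hence large \cite{ag}. For surface groups it is the
largeness of closed aspherical 3-manifold groups that are not virtually
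soluble; see \cite{ag,afw}.
\item[(B)] \emph{$F*_\theta$ is hyperbolic unless $\theta^m(x)$ is conjugate in
$F$ to $x^d$ for some $x\ne1$ and $m,d\ge1$.} This is due to Mutanguha
\cite{mu}.
\item[(C)] \emph{Suppose that $F*_\theta$ is hyperbolic and that $\theta$ is
represented by a train track map of a finite graph, with irreducible transition
matrix and with every edge expanding. Then $F*_\theta$ is large.} It acts
freely and cocompactly on a CAT(0) cube complex by Hagen and Wise \cite{hwi}
Theorem B, and so it is large by Agol \cite{ag}. Our train track maps will be
immersions.
\end{enumerate}

Actions on trees are simplicial and without inversions. If $\theta$ is an
endomorphism of a group acting on a tree $T$, then a {\bf $\theta$-map} is a
continuous map $g:T\to T$, taking vertices to vertices, with
$g(bp)=\theta(b)g(p)$ for all group elements $b$ and all $p\in T$. Our first
lemma will deal with the cases that escape (C).

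\begin{lem}\label{pieces}
Let $F$ and $\theta$ be as above, let $F$ act freely and minimally on a tree
$T$, and let $g$ be an injective $\theta$-map. Suppose that there is an
$F$-invariant partition of the edges of $T$ into at least two subtrees, called
pieces. Suppose that $g$ maps each piece into a piece, and maps distinct pieces
with a common vertex into distinct pieces. Then $F*_\theta$ is large.
\end{lem}
\begin{proof}
Let $U$ be the bipartite graph whose vertices are the pieces and the vertices
of $T$, with edges given by incidence. This is a tree, and $F$ acts freely on
its edges with finitely many orbits. In particular the vertex stabilisers are
free factors of $F$. By minimality of $T$ there is no global fixed point in
$U$, so some $x\in F$ acts hyperbolically on $U$.

The map $g$ induces a $\theta$-map $h$ of $U$ taking edges to edges. Our
hypotheses say that $h$ is locally injective, so it is an isometric embedding.
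Hence every $\theta^k(x)$ is hyperbolic, and the splitting given by $U$ is
adapted to $\theta$, with all vertices ordinary.

Take $M$ as in Proposition \ref{fill}. Then $M/M^\circ$ is the fundamental
group of the finite graph $U/M$. The map of $U/M$ induced by $h$ takes edges to
edges, so some power of it is idempotent and thus is a retraction onto a
connected subgraph $\Delta$. This means that some $\eta=\iota_y\theta^m$, with
$y\in M$, induces a retraction of $M/M^\circ$ onto $\pi_1\Delta$. So
$\pi_1\Delta$ is the stable quotient, which is non-abelian, and
$(M/M^\circ)*_\eta=\pi_1\Delta\times\z$ is large. Now apply Lemma \ref{moves}.
\end{proof}

Proposition \ref{fill} introduces torsion, so we work with {\bf plain} groups.
These are the groups $B=F_r*C_1*\cdots*C_s$ with each $C_i$ finite and
non-trivial. They are virtually free, and their finitely generated subgroups
are plain by Kurosh's theorem. We put $c(B)=(r,s)$, ordered lexicographically,
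and note that $c$ is additive under free products. An induction of this kind,
over free products of cyclic groups and with cyclic free factors being made
finite, is used in \cite{nb}.

\begin{lem}\label{cx}
If a plain group $B$ maps onto a plain group $B'$ then $c(B')\le c(B)$.
\end{lem}
\begin{proof}
Let $c(B)=(r,s)$ and $c(B')=(r',s')$. Abelianising gives $r'\le r$. Suppose
that $r'=r$ and $s'>s$. The image of each $C_i$ is conjugate into a finite
factor of $B'$, so we can kill all these images while leaving one finite factor
$C'$ intact. Then $F_r$ maps onto $F_r*C'$, contrary to Grushko's theorem.
\end{proof}

A {\bf Grushko tree} for $B$ is a minimal $B$-tree with trivial edge
stabilisers and finite vertex stabilisers. The action on it is proper and
cocompact. Call an injective endomorphism of $B$ {\bf fully irreducible} if no
positive power of it maps an infinite proper free factor into a conjugate of
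that factor. For free groups the next lemma goes back to Reynolds \cite{re},
and our proof adapts the method of Mutanguha \cite{mu2,mu}.

\begin{lem}\label{imm}
Let $B$ be a plain group containing $F_2$, and let $\theta$ be injective, fully
irreducible and not surjective. Then for some $m\ge1$ there is an injective
$\theta^m$-map $g$ of a Grushko tree $T$, such that no positive power of $g$
maps a non-empty proper $B$-invariant union of edges into itself.
\end{lem}
\begin{proof}
We start with an observation. Suppose that a $\theta^m$-map of a Grushko tree
maps $Y$ into itself, where $Y$ is a proper $B$-invariant subgraph containing
all the vertices. Then
\[\mbox{every component of $Y$ has finite stabiliser,}\tag{$*$}\]
so that collapsing the components gives another Grushko tree. Indeed these
stabilisers are free factors, and they are proper by minimality. Our map
induces a self-map of the finite set of orbits of components with infinite
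stabiliser, and a periodic orbit would contradict full irreducibility.

\emph{Step 1: maps with uniform constants.} Fix a Grushko tree $T_0$ with edges
of length 1 and a $\theta$-map $f$ of $T_0$ that is linear on edges. This
exists because finite groups fix vertices. Finitely generated subgroups of $B$
are undistorted, so $f$ is a quasi-isometric embedding. Hence there is $C$ such
that the image of any segment or line is within Hausdorff distance $C$ of the
geodesic between the images of its endpoints.

Let $T_k\subseteq T_0$ be the minimal subtree of $\theta^k(B)$, on which we let
$B$ act through $\theta^k$. Call a vertex of $T_k$ a node if it has valence at
least 3 in $T_k$ or has non-trivial stabiliser for this action. Call the
segments between adjacent nodes arcs. With nodes as vertices and arcs as edges,
$T_k$ is a Grushko tree. If $c(B)=(r,s)$ then the quotient graph has first
Betti number $r$, and all but at most $s$ of its vertices have valence at least
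3. So there are at most $n=3(r+s)$ orbits of arcs.

Let $v$ be a node of $T_k$. If $v$ has non-trivial stabiliser then $f(v)$ is
fixed by a non-trivial finite subgroup of $\theta^k(B)$. Such a subgroup has
only one fixed point in $T_0$, and it has one in $T_k$, so $f(v)$ is a node.
Otherwise $v$ is the centre of the tripod spanned by three ends of $T_k$. By
equivariance $f(T_k)$ lies in a bounded neighbourhood of $T_k$, so $f$ takes
these ends to three distinct ends of $T_k$. The centre of their tripod is a
node within $C$ of $f(v)$.

Choosing on orbit representatives, we obtain a $\theta$-map $g_k$ of $T_k$ that
is linear on arcs and sends each node $v$ to a node within $C$ of $f(v)$.
Consequently there is $D\ge1$, independent of $k$, such that for all nodes
$u,v,w$ we have
\begin{gather}
D^{-1}d(u,v)-D\le d(g_ku,g_kv)\le Dd(u,v)+D,\label{qi}\\
[g_ku,g_kv]\cap[g_kv,g_kw]\mbox{ has length at most $D$ if }v\in[u,w].\label{bc}
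\end{gather}

\emph{Step 2: the lengths of arcs are unbounded as $k$ varies.} If not then the
quotients of the $T_k$ have bounded total length. Each $\theta^k(B)$ is then
generated by elements moving some vertex of $T_0$ a bounded distance, so these
subgroups fall into finitely many conjugacy classes. Thus some $\theta^k(B)$ is
conjugate to its subgroup $\theta^l(B)$ with $l>k$. The two have the same image
in every finite quotient of $B$, so they are equal, because finitely generated
subgroups of virtually free groups are separable. As $\theta$ is injective this
makes it surjective, a contradiction.

\emph{Step 3: an injective map.} Put $\ell_0=D$ and
$\ell_{j+1}=D(2n\ell_j+D)$, and choose $k$ such that $T_k$ has an arc longer
than $\ell_n$. There are at most $n-1$ other lengths of arcs, so for some $j<n$
no arc has length in $(\ell_j,\ell_{j+1}]$. Call an arc short if its length is
at most $\ell_j$ and long otherwise. Let $Y$ be the union of the nodes and the
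short arcs. By (\ref{qi}) the image of a short arc has length at most
$\ell_{j+1}$, so $g_k(Y)\subseteq Y$.

By $(*)$ the stabiliser of a component of $Y$ is finite, so it fixes a node $z$
of that component. It preserves distance from $z$, so the arcs along a geodesic
from $z$ in the component lie in distinct $B$-orbits. Hence the component has
diameter at most $2n\ell_j$. It now follows from (\ref{qi}) that the image of a
long arc contains a long arc.

Let $[u,v]$ and $[v',w]$ be distinct long arcs with $v$ and $v'$ in the same
component of $Y$. Then $v\in[u,w]$, and $[g_kv',g_kw]$ contains the same long
arcs as $[g_kv,g_kw]$. By (\ref{bc}) the images of our two arcs have no long
arc in common. Now collapse the components of $Y$, and extend the induced map
on vertices linearly over edges. We obtain a $\theta$-map of a Grushko tree
which is locally injective, hence injective.

\emph{Step 4.} Among all injective $\theta^m$-maps $g$ of Grushko trees $T$,
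for all $m\ge1$, choose one for which $T$ has the fewest orbits of edges.
Suppose that some $g^i$ maps a non-empty proper $B$-invariant union of edges
into itself. Take a maximal such union and add all the vertices to get $Y$. No
edge outside $Y$ is mapped into $Y$ by $g^i$. For otherwise maximality puts the
connected set $g^i(T)$ in one component of $Y$, and then $\theta^{mi}(B)$ is
finite by $(*)$. Also the images of distinct edges have no edge in common. So
on collapsing as before we get an injective $\theta^{mi}$-map of a Grushko tree
with fewer orbits of edges, a contradiction.
\end{proof}

\begin{thm}\label{free}
If $\theta$ is an injective endomorphism of a plain group $B$ containing $F_2$
then $B*_\theta$ is large. In particular every ascending HNN extension of a
non-abelian free group of finite rank is large.
\end{thm}
\begin{proof}
We use induction on $c(B)$. First suppose that $\theta$ is not fully
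irreducible. By Lemma \ref{moves} we may assume that $B=A*A'$ with $A$
infinite, $A'\ne1$ and $\theta(A)\le A$. If some $\eta=\iota_y\theta^k$ maps
$B$ into $A$ then $A$ contains $F_2$ and $c(A)<c(B)$, so $B*_\eta=A*_\eta$ is
large by induction. Otherwise consider the splitting of $B$ with trivial edge
groups whose vertex groups are $A$ and the finite factors of $A'$. It is
adapted to $\theta$, with all vertices ordinary. For $M$ as in Proposition
\ref{fill}, the group $B/M^\circ$ is obtained by replacing each vertex group
with a finite quotient. So it is plain, and $c(B/M^\circ)<c(B)$ because
$c(A)>(0,1)$. Its stable quotient $P$ contains $F_2$, is plain by Lemma
\ref{noeth}, and has $c(P)<c(B)$ by Lemma \ref{cx}. Thus the quotient
$P*_\theta$ of $B*_\theta$ is large.

Now suppose that $\theta$ is fully irreducible. Take an admissible subgroup $F$
meeting the finite factors trivially, so that $F$ is free and non-abelian. If
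$\theta$ is surjective we are done by (A). If not, take $T$ and $g$ from Lemma
\ref{imm}. After passing to powers we may assume that $g$ is a $\theta$-map and
that $\theta$ acts trivially on $B/F$. Then $g$ induces an immersion $\gamma$
of the finite graph $\Gamma=T/F$, which represents $\theta|_F$ and commutes
with the action of $B/F$. We may also assume that $\gamma$ fixes a vertex.
There are three cases.

\emph{Some power $\gamma^m$ has reducible transition matrix.} Let $\Gamma_1$ be
a minimal non-empty union of edges mapped into itself by $\gamma^m$, so that
$\Gamma_1\ne\Gamma$. Its translates under $B/F$ are also minimal, so any two
are equal or have no common edge, and they cover $\Gamma$ by Lemma \ref{imm}.
Hence the union $\Gamma_2$ of the edges not in $\Gamma_1$ is also mapped into
itself. Take as pieces the components of the preimage of $\Gamma_1$ in $T$ and
those of the preimage of $\Gamma_2$. Distinct pieces with a common vertex lie
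over different $\Gamma_i$, as do their images. So Lemma \ref{pieces} applies to
$g^m$.

\emph{All powers of $\gamma$ are irreducible and $F*_\theta$ is hyperbolic.}
The transition matrix is primitive and of size at least 2, so the length of
$\gamma^i(e)$ tends to infinity for each edge $e$. Thus (C) applies.

\emph{All powers of $\gamma$ are irreducible and $F*_\theta$ is not
hyperbolic.} Again all edges grow without bound. By (B) there are $x,y\in F$
and $m,d\ge1$ such that $x\ne1$ and $\eta=\iota_y\theta^m$ sends $x$ to $x^d$.
Put $h=yg^m$, which is an injective $\eta$-map, and let $\Lambda$ be the axis
of $x$. Then $h(\Lambda)$ is a line invariant under $x^d$, so it equals
$\Lambda$. The image of $\Lambda$ in $\Gamma$ is therefore mapped into itself
by $\gamma^m$, so the $F$-translates of $\Lambda$ cover $T$. The stabiliser of
$\Lambda$ in $F$ is the centraliser of $x$, which is also that of $\eta(x)$.
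Hence for $b\in F$ we have
\begin{equation}
\eta(b)\Lambda=\Lambda\quad\mbox{if and only if}\quad b\Lambda=\Lambda.\label{ax}
\end{equation}
If $b\Lambda\cap\Lambda$ contains an edge $e$ then
$\eta^i(b)\Lambda\cap\Lambda$ contains $h^i(e)$, which for large $i$ is longer
than the translation length of $x$. As $F$ acts freely, this forces
$\eta^i(b)x\eta^i(b)^{-1}=x^{\pm1}$. So $\eta^i(b)\Lambda=\Lambda$, and
$b\Lambda=\Lambda$ by (\ref{ax}). Thus the $F$-translates of $\Lambda$
partition the edges of $T$. There is more than one as $F$ is not cyclic, and by
(\ref{ax}) the map $h$ sends distinct translates to distinct translates. Lemma
\ref{pieces} finishes the proof.
\end{proof}

This has a consequence for the cyclically presented groups $G_n(v)$, which have
generators $x_0,\ldots,x_{n-1}$ and whose relators are the $n$ images of a word
$v$ under cyclic shifts of the subscripts. In \cite{bu} Theorem 5.2 finite
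simple quotients are found when both extreme letters of $v$ occur once. For
largeness one of them is enough.

\begin{co}
Let $v$ be a cyclically reduced word in $x_0,\ldots,x_r$, where $r\ge2$, which
involves both $x_0$ and $x_r$. If one of these two letters occurs exactly once
(counting inverses) then $G_n(v)$ is large for infinitely many $n$.
\end{co}
\begin{proof}
By symmetry we may rewrite $v=1$ as $x_r=u(x_0,\ldots,x_{r-1})$. The
endomorphism $\theta$ of $F_r$ with $\theta(x_i)=x_{i+1}$ for $i<r-1$ and
$\theta(x_{r-1})=u$ is injective by the Freiheitssatz, so $F_r*_\theta$ is
large. By \cite{la} it stays large on adding the relator $t^n$, for infinitely
many $n$. For $n>r$ this quotient contains $G_n(v)$ with index $n$.
\end{proof}

\section{Mapping tori of finitely generated groups}

We now enlarge the class of base groups in stages. Write a finitely generated
group as $A_1*\cdots*A_s*F_r$, where the $A_i$ are freely indecomposable and
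not infinite cyclic. By its Grushko splitting we mean a corresponding graph of
groups with trivial edge groups, whose vertex groups are the $A_i$ and the
trivial group, all regarded as ordinary. By Kurosh's theorem it satisfies (b)
for every injective endomorphism.

\begin{prop}\label{prod}
Let $\theta$ be an injective endomorphism of a finitely generated linear group
$N$ containing $F_2$.\\
(i) Either $N*_\theta$ is large, or some $\eta=\iota_y\theta^k$ with $k\ge1$
maps $N$ into a freely indecomposable free factor $A$, in which case
$A*_\eta\le_f N*_\theta$.\\
(ii) If $N$ is a free product of a free group and surface groups then
$N*_\theta$ is large.
\end{prop}
\begin{proof}
(i) If there is no such $\eta$ then the Grushko splitting is adapted to
$\theta$. By Proposition \ref{fill} and Lemma \ref{noeth}, the stable quotient
of some $M/M^\circ$ is a non-abelian free group. Apply Theorem \ref{free} and
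Lemma \ref{moves}.

(ii) Here the factor $A$ in (i) would be a surface group. Injective
endomorphisms of surface groups are automorphisms, so (A) applies.
\end{proof}

A limit group is a finitely generated fully residually free group. Such groups
are torsion-free and linear, and their maximal abelian subgroups are finitely
generated and malnormal. By Wilton \cite{wi}, all their finitely generated
subgroups are virtual retracts. For a limit group $L$ we consider the $L$-trees
with abelian edge stabilisers in which every non-cyclic abelian subgroup fixes
a point. A subgroup is {\bf universally elliptic} if it fixes a point in every
such tree. On pulling trees back we see that injective endomorphisms of $L$
take universally elliptic subgroups to universally elliptic subgroups.

\begin{lem}\label{jsj}
Let $L$ be a freely indecomposable non-abelian limit group which is not a
surface group. Then $L$ has a splitting adapted to every injective
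endomorphism, in which the subgroups conjugate into ordinary vertex groups are
exactly the universally elliptic ones.
\end{lem}
\begin{proof}
We take a JSJ decomposition of $L$ over abelian subgroups, relative to the
non-cyclic abelian subgroups, and use the following description from \cite{gl}
Theorem 9.5 and Section 5. The edge groups are universally elliptic. A vertex
group that is not universally elliptic is the group of a compact hyperbolic
surface, with each incident edge group conjugate into a boundary subgroup.
Moreover every universally elliptic subgroup of such a vertex group is
conjugate into a boundary subgroup. We call these the surface vertices.

As $L$ is freely indecomposable, each boundary subgroup contains a conjugate of
an edge group with finite index, and so is universally elliptic. For each
boundary component we insert a new edge and a new vertex carrying its group,
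and reattach the relevant old edges to this new vertex. All vertices other than
the surface vertices are declared ordinary. Then (a) holds, as does the last
assertion of the lemma. The vertex groups are finitely generated because $L$
and the edge groups are, so (b) holds as well.

For (c) it is enough to find one of our trees in which no subgroup isomorphic
to $L$ fixes a point. By \cite{km} there is a chain $J_0\le\cdots\le J_h$ with
$L$ embedding in $J_h$, where $J_0$ is free and $J_i=J_{i-1}*_{Z_i}(Z_i\times\z)$
for a malnormal abelian subgroup $Z_i$ of $J_{i-1}$. Take $h$ minimal, so that
$h\ge1$, and let $L$ act on the tree of the last amalgam. Edge stabilisers are
abelian, and paths of length 3 have trivial stabiliser by malnormality. An
abelian subgroup of $L$ with no fixed point therefore acts faithfully by
translations on a line, and is cyclic. So this tree is of the required kind. A
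subgroup fixing a vertex is abelian or embeds in $J_{h-1}$, so it is not
isomorphic to $L$.
\end{proof}

\begin{thm}\label{limit}
Every ascending HNN extension of a non-abelian limit group is large.
\end{thm}
\begin{proof}
By Proposition \ref{prod} we may assume that the base is freely indecomposable
and is not a surface group. Apply Proposition \ref{fill} to the splitting in
Lemma \ref{jsj}. The stable quotient of $M/M^\circ$ contains $F_2$. It is a
finitely generated subgroup of a free product of a free group and surface
groups, so it is again such a free product. Its mapping torus is large by
Proposition \ref{prod} (ii), and Lemma \ref{moves} completes the proof.
\end{proof}

To reach an arbitrary finitely generated group $M$ we use the basic ideas of
algebraic geometry over groups \cite{bmr}. Fix an embedding of $F_2$ in
$SL(2,\C)$, and give $\Hom(M,F_2)$ the Noetherian topology induced by the
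Zariski topology on $\Hom(M,SL(2,\C))$. For an irreducible subset $Z$ put
$K_Z=\bigcap_{h\in Z}\ker h$. An element outside $K_Z$ is killed only on a
proper closed subset of $Z$, and finitely many such subsets cannot cover $Z$.
Hence $M/K_Z$ is a limit group. It is non-abelian if some $h\in Z$ has
non-abelian image.

\begin{thm}\label{crit}
Let $\theta$ be any endomorphism of a finitely generated group $N$. The
following are equivalent.\\
(i) $N*_\theta$ is large.\\
(ii) There are $M\le_f N$ and a homomorphism $h:M\to F_2$ such that
$h(M\cap\theta^k(N))$ is non-abelian for all $k\ge0$.\\
(iii) There is $M\le_f N$ such that, for each $k\ge0$, some homomorphism
$h_k:M\to F_2$ has $h_k(M\cap\theta^k(N))$ non-abelian.
\end{thm}
\begin{proof}
Assume (i). There is a finite index normal subgroup $G_0$ of $N*_\theta$ and a
homomorphism $\pi:G_0\to F_2$ with non-abelian image. Let $j:N\to N*_\theta$ be
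the natural map, put $M=j^{-1}(G_0)$ and $h=\pi j|_M$, and take $m\ge1$ with
$t^m\in G_0$. The ascending union
$\bigcup_kt^{-mk}j(M)t^{mk}=G_0\cap\widetilde N$ contains $[G_0,G_0]$, so it
has non-abelian image. Hence $h(M)$ is non-abelian, and so is its conjugate
$h(\theta^{mk}(M))$. As $\theta^{mk}(M)\le M\cap\theta^k(N)$, this gives (ii).
Clearly (ii) implies (iii).

Assume (iii). Finite index subgroups of non-abelian free groups are
non-abelian. So we may take $M$ to be fully invariant, and then
$h_k\theta^k:M\to F_2$ has non-abelian image for each $k$. Let $\theta^*$ be
the continuous self-map $h\mapsto h\theta$ of $X=\Hom(M,F_2)$. The closures of
the sets $(\theta^*)^k(X)$ descend, so they stabilise at a closed set $Y$. This
set contains a homomorphism with non-abelian image, and $\theta^*(Y)$ is dense
in $Y$.

If $Y$ has $s$ irreducible components then the closures of their images are $s$
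irreducible closed sets covering $Y$, so they are the components again in some
order. Choose a component $Z$ containing a homomorphism with non-abelian image,
and $m\ge1$ with $(\theta^*)^m(Z)$ dense in $Z$. Then $\theta^m(x)\in K_Z$ if
and only if $x\in K_Z$. Thus $\theta^m$ induces an injective endomorphism of
the non-abelian limit group $M/K_Z$, and (i) follows from Theorem \ref{limit}
and Lemma \ref{moves}.
\end{proof}

\begin{co}\label{cyc}
Let $\theta$ be an injective endomorphism of a finitely generated group $N$.
Suppose that $\theta$ is an automorphism, or that $N$ is virtually residually
free, or that $N$ is hyperbolic and linear. Then $N*_\theta$ is large if and
only if $N$ is large.
\end{co}
\begin{proof}
If $N*_\theta$ is large then so is $N$, by Theorem \ref{crit} with $k=0$.
Suppose that $N$ is large. Condition (iii) is immediate for an automorphism. It
also holds if $M\le_f N$ is residually free, because $M\cap\theta^k(N)$ is
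non-abelian.

If $N$ is hyperbolic and linear then we may assume that it is torsion-free, by
passing to a fully invariant finite index subgroup. By Proposition \ref{prod}
we may also assume that $N$ embeds in a freely indecomposable free factor $A$.
This factor is a one-ended torsion-free hyperbolic group, so it is co-Hopfian
by \cite{se}. The embedding therefore maps $A$ onto $A$, which gives $N=A$, and
$\theta$ is an automorphism.
\end{proof}

\section{Semidirect products and other extensions}

Corollary \ref{cyc} deals with extensions by $\z$. For other quotients we need
to simplify $N$ in a way that respects all its automorphisms at once. Call
$M/K$ an {\bf invariant section} of $N$ if $K\unlhd M\le_f N$ and some finite
index subgroup of $\Aut(N)$ preserves both $M$ and $K$. An invariant section of
an invariant section is an invariant section. If $N$ is finitely generated then
all its finite index subgroups are invariant sections.

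\begin{prop}\label{sect}
Every finitely generated large group has an invariant section which is a
non-abelian free group or an orientable surface group.
\end{prop}
\begin{proof}
Take a finite index subgroup $M_1$ mapping onto $F_2$, and an irreducible
component $Z$ of $\Hom(M_1,F_2)$ containing a surjection. As $\Aut(M_1)$
permutes the finitely many components, the non-abelian limit group $L=M_1/K_Z$
is an invariant section.

We now use Proposition \ref{fill} with $\theta$ the identity, so that $M$ can
be chosen characteristic. If $L$ is freely indecomposable and is not a surface
group, we apply it to the splitting in Lemma \ref{jsj}. Here $M^\circ$ is
generated by the intersections of $M$ with all universally elliptic subgroups,
so it is characteristic. Thus $M/M^\circ$ is an invariant section, and it is a
non-abelian free product of a free group and surface groups.

In every case we have now reached a linear invariant section containing $F_2$
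which is a surface group or is freely decomposable. If it is a surface group we
pass to an orientable subgroup of finite index. Otherwise we apply Proposition
\ref{fill} to its Grushko splitting. Automorphisms permute the conjugacy
classes of the vertex groups, so again $M^\circ$ is characteristic, and now
$M/M^\circ$ is free and non-abelian.
\end{proof}

\begin{thm}\label{main}
Let $N$ be a finitely generated normal subgroup of a group $G$.\\
(i) If $N$ is large then there are $G_1\le_f G$ and a homomorphism
$\pi:G_1\to\Aut(S)$ with $\pi(N\cap G_1)=\Inn(S)$, where $S$ is a non-abelian
free group of finite rank or an orientable surface group. If the image of $G_1$
in $\Out(S)$ does not contain $F_2$ then $G$ is large.\\
(ii) If $G/N$ does not contain $F_2$ then $G$ is large if and only if $N$ is
large.
\end{thm}
\begin{proof}
(i) Take $S=M/K$ from Proposition \ref{sect}. The subgroup $G_0$ of $G$
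normalising $M$ and $K$ has finite index, and conjugation gives
$\pi:G_0\to\Aut(S)$ with $\pi(M)=\Inn(S)$. The group $\Out(S)$ has a
torsion-free finite index subgroup, and we let $G_1$ be its preimage in $G_0$.
Then $M\le_f N\cap G_1$, so the image of $N\cap G_1$ in $\Out(S)$ is finite,
hence trivial. This gives the first statement.

A subgroup of $\Out(S)$ which does not contain $F_2$ is virtually free abelian
of finite rank. This is the Tits alternative of \cite{bfh1,bfh2} for free
groups and of \cite{blm,mc} for surface groups. So under our hypothesis there
is a chain
\[S\cong\Inn(S)=S_0\unlhd S_1\unlhd\cdots\unlhd S_r\le_f\pi(G_1)\]
with $S_{i+1}=S_i\rtimes\z$. Each $S_i$ is finitely generated, so each is large
by induction and Corollary \ref{cyc}. Thus $G$ is large.

(ii) Suppose that $N$ is large. The image of $G_1$ in $\Out(S)$ is a quotient
of a subgroup of $G/N$, so it does not contain $F_2$, and (i) applies. The
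converse follows from Proposition \ref{ext} (ii), since $G/N$ is not large.
\end{proof}

Notes: (1) Part (ii) covers all amenable quotients and all torsion quotients.
Part (i) also applies to many quotients that do contain $F_2$. For instance we
can take $G/N=SL(n,\z)$ with $n\ge3$, because its finite index subgroups have
only finite images in $\Out(S)$ by \cite{bw,fm}.\\
(2) Part (i) shows that Example \ref{aut} is typical. Whenever $N$ is large and
$G$ is not, $G$ has a virtual quotient lying between $\Inn(S)$ and $\Aut(S)$
which is not large and whose image in $\Out(S)$ contains $F_2$. We do not
determine which of the groups between $\Inn(S)$ and $\Aut(S)$ are large.

\section{A linear example}

It was pointed out in \cite{bu} that an ascending HNN extension can lose finite
quotients of its base by failing to be residually finite. This cannot happen
over a finitely generated linear base, so one might hope that Corollary
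\ref{cyc}, or at least its analogue for finite virtual quotients, holds for all
such bases. We finish by showing that neither does.

Let $R=\z[x]$ and let $E$ be the subgroup of $SL(3,R)$ generated by the
elementary matrices $e_{ij}(a)$. It embeds in $SL(3,\C)$. It is generated by
the $e_{ij}(1)$ and $e_{ij}(x)$, because
$[e_{ik}(a),e_{kj}(b)]=e_{ij}(ab)$ for distinct $i,j,k$. Free products are
known to arise in such groups on adjoining a new variable \cite{st}. A
ping-pong argument lets us manage without one.

\begin{lem}\label{pp}
$E*\z$ embeds in $E$.
\end{lem}
\begin{proof}
Let $E_0\cong E$ be the image of $E$ under $x\mapsto x^8$. Take the column
vector $p=(x,x^2,1)^T$ and the row vector $w=(1,x^3,-x-x^5)$, so that $wp=0$.
Put $\tau=I+x^8pw$, so that $\tau^n=I+nx^8pw$. The element
$e_{13}(x)e_{23}(x^2)$ of $E$ takes $(0,0,1)^T$ to $p$, so $\tau$ is conjugate
under $E$ to some $e_{31}(a)e_{32}(b)$. Hence $\tau\in E$. We show that
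$\langle E_0,\tau\rangle=E_0*\langle\tau\rangle$.

Extend the degree to $\mathbb Q(x)$, and let the degree of a vector or matrix
be the greatest degree of an entry. Given $\gamma\in E_0\setminus\{I\}$, put
$\delta=\gamma-\gamma_{33}I$. This is non-zero, as $I$ is the only scalar
matrix in $SL(3,R)$. We have $\deg\gamma\le\deg\delta$, for otherwise
$\det\gamma$ would have degree $3\deg\gamma_{33}>0$. The eight products
$w_ip_j$ with $(i,j)\ne(3,3)$ have degrees $0,1,\ldots,7$ in some order. So the
non-zero terms of $w\gamma p=\sum\delta_{ij}w_ip_j$ have distinct degrees
modulo 8, and therefore $\deg(w\gamma p)\ge\deg\delta\ge\deg\gamma$.

Now let $v=p+u$, where $u\in\mathbb Q(x)^3$ has degree at most $-6$. Then
$\deg(w\gamma u)<\deg\gamma$, so $\deg(w\gamma v)\ge\deg\gamma$, while
$\deg(\gamma v)\le\deg\gamma+2$. For $n\ne0$ it follows that
\[\tau^n\gamma v=\gamma v+nx^8(w\gamma v)p=\lambda(p+u'),\]
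where $\lambda=nx^8(w\gamma v)$ has degree at least 8 and $\deg u'\le-6$. By
induction, a product of $k\ge1$ elements of the form $\tau^n\gamma$ sends $p$
to a vector of degree at least $8k+2$, so it is not the identity. Every element
of the free product is conjugate into a factor or to such a product.
\end{proof}

\begin{thm}
There is a finitely generated large subgroup $N$ of $SL(3,\C)$ with an
injective endomorphism $\theta$, such that the residually finite group
$N*_\theta$ does not have the alternating group $A_{49}$ as a virtual quotient.
\end{thm}
\begin{proof}
Let $N=E*\z$ and let $\theta:N\to E\le N$ be given by Lemma \ref{pp}. Then $N$
embeds in $SL(3,\C)$, so $N*_\theta$ is residually finite by \cite{bs}. Also
$N$ is large, because it maps onto $SL(3,\mathbb F_2)*\z$.

In a finite quotient of $N*_\theta$ the image of $\theta(N)$ is conjugate to
that of $N$ and is contained in it. So both equal the image of $E$, which is
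therefore normal with cyclic quotient. As $A_{49}$ is simple, it is enough to
show that it is not a section of $E/\Delta$ for any finite index normal
subgroup $\Delta$ of $E$.

The set $J$ of $a\in R$ with $e_{ij}(a)\in\Delta$ for all $i\ne j$ is an ideal
of finite index, by the commutator relation above. Let $E(J)$ be the kernel of
$E\to SL(3,R/J)$. The standard commutator formula \cite{va} says that
$[E,E(J)]$ lies in the normal closure in $E$ of the $e_{ij}(a)$ with $a\in J$.
So the image of $E(J)$ in $E/\Delta$ is central. Moreover $SL(3,R/J)$ has a
nilpotent normal subgroup whose quotient is a direct product of groups
$SL(3,\mathbb F_q)$. Hence every non-abelian simple section of $E/\Delta$ is a
section of some $SL(3,\mathbb F_q)$. One of the primes 5 and 7 does not divide
$q$, and for this prime the Sylow subgroups of $SL(3,\mathbb F_q)$ are
diagonalisable over $\overline{\mathbb F}_q$, hence abelian. But the Sylow
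5-subgroups and 7-subgroups of $A_{49}$ are both non-abelian.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ag} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by
I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{an} M.\,P.~Anderson, \emph{Exactness properties of profinite
completion functors}, Topology 13 (1974), 229--239.

\bibitem{afw} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-manifold
groups}, European Mathematical Society, Z\"urich, 2015.

\bibitem{bmr} G.~Baumslag, A.~Myasnikov and V.~Remeslennikov, \emph{Algebraic
geometry over groups I}, J. Algebra 219 (1999), 16--79.

\bibitem{bfh1} M.~Bestvina, M.~Feighn and M.~Handel, \emph{The Tits alternative
for $\Out(F_n)$, I and II}, Ann. of Math. 151 (2000), 517--623 and 161 (2005),
1--59.

\bibitem{bfh2} M.~Bestvina, M.~Feighn and M.~Handel, \emph{Solvable subgroups
of $\Out(F_n)$ are virtually abelian}, Geom. Dedicata 104 (2004), 71--96.

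\bibitem{blm} J.\,S.~Birman, A.~Lubotzky and J.~McCarthy, \emph{Abelian and
solvable subgroups of the mapping class groups}, Duke Math. J. 50 (1983),
1107--1120.

\bibitem{bs} A.~Borisov and M.~Sapir, \emph{Polynomial maps over finite fields
and residual finiteness of mapping tori of group endomorphisms}, Invent. Math.
160 (2005), 341--356.

\bibitem{bw} M.\,R.~Bridson and R.\,D.~Wade, \emph{Actions of higher-rank
lattices on free groups}, Compos. Math. 147 (2011), 1573--1580.

\bibitem{br} P.~Brinkmann, \emph{Hyperbolic automorphisms of free groups},
Geom. Funct. Anal. 10 (2000), 1071--1089.

\bibitem{bdef} J.\,O.~Button, \emph{Large groups of deficiency 1}, Israel J.
Math. 167 (2008), 111--140.

\bibitem{bu} J.\,O.~Button, \emph{Virtual finite quotients of finitely
generated groups}, arXiv preprint, October 2010.

\bibitem{dkm} F.~Dahmani, S.~Krishna M\,S and J.\,P.~Mutanguha,
\emph{Hyperbolic hyperbolic-by-cyclic groups are cubulable}, Geom. Topol. 29
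(2025), 259--268.

\bibitem{fm} B.~Farb and H.~Masur, \emph{Superrigidity and mapping class
groups}, Topology 37 (1998), 1169--1176.

\bibitem{gl} V.~Guirardel and G.~Levitt, \emph{JSJ decompositions of groups},
Ast\'erisque 395 (2017).

\bibitem{hwg} M.\,F.~Hagen and D.\,T.~Wise, \emph{Cubulating hyperbolic
free-by-cyclic groups: the general case}, Geom. Funct. Anal. 25 (2015),
134--179.

\bibitem{hwi} M.\,F.~Hagen and D.\,T.~Wise, \emph{Cubulating hyperbolic
free-by-cyclic groups: the irreducible case}, Duke Math. J. 165 (2016),
1753--1813.

\bibitem{kno} M.~Kaluba, P.\,W.~Nowak and N.~Ozawa, \emph{$\Aut(F_5)$ has
property (T)}, Math. Ann. 375 (2019), 1169--1191.

\bibitem{km} O.~Kharlampovich and A.~Myasnikov, \emph{Irreducible affine
varieties over a free group II}, J. Algebra 200 (1998), 517--570.

\bibitem{la} M.~Lackenby, \emph{Adding high powered relations to large groups},
Math. Res. Lett. 14 (2007), 983--993.

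\bibitem{ln} D.\,D.~Long and G.\,A.~Niblo, \emph{Subgroup separability and
3-manifold groups}, Math. Z. 207 (1991), 209--215.

\bibitem{mc} J.~McCarthy, \emph{A ``Tits-alternative'' for subgroups of surface
mapping class groups}, Trans. Amer. Math. Soc. 291 (1985), 583--612.

\bibitem{mu2} J.\,P.~Mutanguha, \emph{Irreducible nonsurjective endomorphisms
of $F_n$ are hyperbolic}, Bull. London Math. Soc. 52 (2020), 960--976.

\bibitem{mu} J.\,P.~Mutanguha, \emph{The dynamics and geometry of free group
endomorphisms}, Adv. Math. 384 (2021), 107714.

\bibitem{nb} C.-F.~Nyberg-Brodda, \emph{SQ-universality and bounded cohomology
of subgroups of one-relator groups}, arXiv:2612.13546.

\bibitem{oa} OpenAI, \emph{Virtual compact specialness of hyperbolic
one-relator groups}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{re} P.~Reynolds, \emph{Dynamics of irreducible endomorphisms of
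$F_n$}, arXiv preprint, 2010.

\bibitem{se} Z.~Sela, \emph{Structure and rigidity in (Gromov) hyperbolic
groups and discrete groups in rank 1 Lie groups II}, Geom. Funct. Anal. 7
(1997), 561--593.

\bibitem{st} A.~Stepanov, \emph{Free product subgroups between Chevalley groups
$G(\Phi,F)$ and $G(\Phi,F[t])$}, J. Algebra 324 (2010), 1549--1557.

\bibitem{va} L.\,N.~Vaserstein, \emph{On the normal subgroups of $GL_n$ over a
ring}, Lecture Notes in Math. 854, Springer, 1981, 456--465.

\bibitem{wi} H.~Wilton, \emph{Hall's theorem for limit groups}, Geom. Funct.
Anal. 18 (2008), 271--303.

\end{thebibliography}
\end{document}
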